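\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\ep}{\hfill $\square$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theorembodyfont{\rm}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{\hfill $\square$\medskip}
\numberwithin{equation}{section}

\title{\bf On self-similarity of $p$-adic analytic\\ pro-$p$ groups of arbitrary dimension}
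\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$, we describe all the infinite $p$-adic analytic pro-$p$ groups that act faithfully and self-similarly on the $p$-ary rooted tree. If such a group is saturable, or has a simple Lie algebra, then it belongs to one of two explicit families attached to totally ramified extensions of $\Q_p$, one affine and one projective. All the other groups are obtained from these through wreath products. For $p\ges 5$ and every 3-dimensional unsolvable torsion-free $p$-adic analytic pro-$p$ group, we also find all the $k$ for which the group is self-similar of index $p^k$.
\end{abstract}

\section*{Introduction}

The closures of the Grigorchuk group and of the Gupta--Sidki groups are pro-$p$ groups that act faithfully and self-similarly on the $p$-ary rooted tree $T_p$; see \cite{Nek} for background. Noseda and Snopce \cite{NS19} asked for a description of the pro-$p$ groups with this property, and began the study of the $p$-adic analytic ones. In this paper we answer their question for infinite $p$-adic analytic pro-$p$ groups, with no restriction on the dimension or on the prime.

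We use their terminology. A group $G$ is \textbf{self-similar of index $d$} if it has a faithful self-similar action on $T_d$ with a single orbit on the first level; the least such $d$ is the \textbf{self-similarity index} $\sigma(G)$. A \textbf{virtual endomorphism} of index $d$ is a homomorphism $\varphi:D\to G$ defined on a subgroup of index $d$. It is \textbf{simple} if $N=1$ is the only normal subgroup of $G$ with $N\subseteq D$ and $\varphi(N)\subseteq N$. Being self-similar of index $d$ is equivalent to having a simple virtual endomorphism of index $d$ \cite[Proposition 1.3]{NS19}. For $\Z_p$-Lie lattices the latter property, with subalgebras and ideals, serves as the definition.

The main theorem of \cite{NS19} lists, for $p\ges5$, the 3-dimensional unsolvable torsion-free $p$-adic analytic pro-$p$ groups, and decides which of them are self-similar of index $p$. The solvable groups of dimension 3 were treated in \cite{NS22a}, again for $p\ges 5$. In higher dimension, the torsion-free groups of dimension less than $p$ \emph{all} of whose non-trivial closed subgroups are self-similar of index $p$ were classified in \cite{NS22a,NS23}. Extending a result of \cite{NS23}, Weiss Behar and Zalaznik \cite{WZ} proved that a compact open subgroup of a simply connected absolutely almost simple $p$-adic group is self-similar of \emph{some} index exactly when the algebraic group is isotropic. Livramento and Noseda \cite{LN} found explicit indices for the classical groups, such as $p^{n-1}$ for the principal congruence subgroups of $SL_n(\Z_p)$ when $p\ges n^2-1$. To our knowledge, the groups that are self-similar of index $p$ had not been classified in any dimension greater than 3.

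We now introduce the two families that solve the problem. A linear operator on a non-zero finite-dimensional $\Q_p$-vector space is called \textbf{Eisenstein} if its characteristic polynomial is an Eisenstein polynomial.

Let $E/\Q_p$ be a finite totally ramified extension, with ring of integers $\cO_E$ and uniformizer $\pi$. Let $H$ be a closed pro-$p$ subgroup of $GL_{\Z_p}(\cO_E)$ such that $\pi H\pi^{-1}=H$ in $GL_{\Q_p}(E)$. We say that the group $\cO_E\rtimes H$ is of \textbf{affine type}.

Let $K/\Q_p$ be a finite totally ramified extension, let $R=K^m$ with $m\ges1$, and let $n=a+b$ with $a,b\ges1$ coprime. In $\Gamma=PGL_n(R)\rtimes\mr{Aut}_{\Q_p}(R)$, let $\cM$ be the subgroup generated by $\mr{Aut}_{\Q_p}(R)$ and the block diagonal matrices with blocks of sizes $a$ and $b$. Put
$$
u(X)=\begin{bmatrix}1&X\\0&1\end{bmatrix},\quad X\in V=M_{a\times b}(R),\qquad\quad
l(Y)=\begin{bmatrix}1&0\\Y&1\end{bmatrix},\quad Y\in V'=M_{b\times a}(R).
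$$
The group $\cM$ acts on the $\Q_p$-spaces $V$ and $V'$ by conjugation. Choose $\pi\in\cM$ that is Eisenstein on $V$, an open pro-$p$ subgroup $H$ of $\cM$ normalized by $\pi$, and lattices $\Lambda\subseteq V$ and $\Lambda'\subseteq V'$ with $\pi\Lambda\subseteq\Lambda$ and $\pi^{-1}\Lambda'\subseteq\Lambda'$. Suppose that, for all $X\in\Lambda$ and $Y\in\Lambda'$,
\begin{equation}\tag{$*$}
1+XY\mbox{ is invertible}\quad\mbox{and}\quad \mr{diag}\big((1+XY)^{-1},\,1+YX\big)\in H.
\end{equation}
(This holds as soon as $\Lambda'$ is small enough.) Then $u(\Lambda)\,H\,l(\Lambda')$ is an open pro-$p$ subgroup of $\Gamma$, and we say that it is of \textbf{projective type}.

Groups of either type have \textbf{standard} self-similar actions on $T_p$, which come from conjugation by $\pi^{-1}$; see Proposition \ref{pstandard}. For $S\les\mr{Aut}(T_p)$, we write $S\wr C_p$ for the group of automorphisms that act on the first level as a power of the cycle $(0\,1\cdots p-1)$ and whose restrictions at the vertices of that level lie in $S$. Our main result is the following.

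\begin{theoremx}\label{tA}
Let $p$ be any prime, and let $G$ be an infinite $p$-adic analytic pro-$p$ group with $\Q_p$-Lie algebra $\g$.
\begin{enumerate}
\item Suppose that every ideal of $\g$ is stable under $\mr{Ad}(G)$. This holds if $\g$ is simple, and also if $G$ is saturable, for instance uniform, or torsion-free of dimension less than $p$. Then $G$ is self-similar of index $p$ if and only if it is isomorphic to a group of affine or projective type.
\item In general, $G$ is self-similar of index $p$ if and only if there are closed subgroups $G_0\les G_1\les\dots\les G_k$ of $\mr{Aut}(T_p)$ such that $G_0$ is a group of affine or projective type in a standard action, $G_{i+1}\les G_i\wr C_p$ for all $i<k$, and $G_k\simeq G$.
\end{enumerate}
\end{theoremx}

We do not claim that different parameters give non-isomorphic groups. The first consequence of the theorem is that, although all the isotropic groups of \cite{WZ} have self-similar compact open subgroups, index $p$ occurs only in split type $A$.

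\begin{corollaryx}\label{cB}
Let $p$ be any prime. A non-zero semisimple $\Q_p$-Lie algebra is the Lie algebra of a $p$-adic analytic pro-$p$ group that is self-similar of index $p$ if and only if it is isomorphic to $sl_n(K)^m$, with $n\ges2$, $m\ges1$ and $K/\Q_p$ totally ramified. For $p\ges3$ and all $n\ges2$, the Sylow pro-$p$ subgroups of $SL_n(\Z_p)$ are self-similar of index $p$.
\end{corollaryx}

In dimension 3 we can remove from \cite[Theorem B]{NS19}, as far as self-similarity is concerned, both the assumption $p\ges5$ and the assumption of torsion-freeness.

\begin{corollaryx}\label{cC}
Let $p$ be any prime. A 3-dimensional unsolvable $p$-adic analytic pro-$p$ group is self-similar of index $p$ if and only if it is isomorphic to
$$
\left\{\begin{bmatrix}h+xy&x\\y&1\end{bmatrix}:\ x\in\Z_p,\ y\in p^t\Z_p,\ h\in H\right\}\les PGL_2(\Q_p)
$$
for some $t\ges1$ and some subgroup $H$ of $1+p\Z_p$ that contains the squares of the elements of $1+p^t\Z_p$.
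\end{corollaryx}

Our second theorem removes from \cite[Theorem B]{NS19} the restriction to index $p$. For $p\ges3$, every 3-dimensional unsolvable $\Z_p$-Lie lattice $L$ has a basis with
$$[x_1,x_2]=a_0x_0,\qquad [x_2,x_0]=a_1x_1,\qquad [x_0,x_1]=a_2x_2,$$
where the valuations $s_i=v_p(a_i)$ satisfy $s_0\les s_1\les s_2<\infty$ \cite[Proposition 2.7]{NS19}. Given such a basis, we put
$$
\nu(L)=\min\Big\{\frac{s_j-s_i}{2}\ :\ 0\les i<j\les2,\ \ \sum_{i\les h\les j}a_hX_h^2\mbox{ is isotropic over }\Q_p\Big\},
$$
with $\min\emptyset=\infty$.

\begin{theoremx}\label{tD}
Let $G$ be a 3-dimensional unsolvable $p$-adic analytic pro-$p$ group. Suppose that $p\ges5$ and $G$ is torsion-free, or that $p=3$ and $G$ is saturable, and let $L_G$ be the Lie lattice of $G$. Then $G$ is self-similar of index $p^k$ if and only if $k\ges\nu(L_G)+1$. In particular, if $G$ is self-similar then $\sigma(G)=p^{\nu(L_G)+1}$.
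\end{theoremx}

Previously one had the estimates of \cite[Table 1]{NS19} and the bound $\log_p\sigma(G)\ges\frac12\min(s_1-s_0,s_2-s_1)$ of \cite{NS22b}; they are compared with the exact value in Remark \ref{rtable}. The case $\nu(L_G)=\infty$ was already known from \cite{NS23}.

Theorem \ref{tA} is proved by decomposing $\g$ according to the valuations of the eigenvalues of the differential of a virtual endomorphism. The resulting factorization of $G$ is modelled on the tidy subgroups of Willis \cite{Wil94} and on Gl\"ockner's computation of the scale of $p$-adic Lie groups \cite{Glo}; for the link between that theory and self-replicating groups see \cite{Wil20}. The alternative between the affine and the semisimple case follows an idea of Kobayashi and Nagano \cite{KN}. A divisibility property of determinants then eliminates all the semisimple algebras except $sl_n(K)^m$.

\vspace{3mm}
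\noindent\textbf{General notation.} The valuation $v_p$ is extended to $\overline{\Q}_p$. A lattice in a $\Q_p$-vector space is a compact open subgroup. The restriction of a tree automorphism $g$ at a vertex $v$ is denoted by $g_{|v}$.

\section{Self-similar groups}

Let $\varphi:D\to G$ be a simple virtual endomorphism of index $p$, and let $f_0=1,f_1,\dots,f_{p-1}$ represent the left cosets of $D$. The associated faithful self-similar action on $T_p$ is given by
\begin{equation}\label{eaction}
g\cdot i=j\quad\mbox{and}\quad g_{|i}=\varphi(f_j^{-1}gf_i),\qquad\mbox{where }f_j^{-1}gf_i\in D;
\end{equation}
see \cite[Proposition 1.3]{NS19}. Let $D_k$ be the domain of $\varphi^k$, so that $D_0=G$, and let $D_\infty=\bigcap_kD_k$. Then $D_k$ is the stabilizer of the word $0^k$, and $\varphi^k(g)=g_{|0^k}$. Every $\varphi$-invariant subgroup lies in $D_\infty$, and so does $\ker\varphi^k$.

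We use freely the following facts on a $p$-adic analytic pro-$p$ group $G$ with Lie algebra $\g$; see \cite[Chapters 1, 4, 8 and 9]{DDMS}. Closed subgroups are finitely generated, subgroups of finite index are open, and homomorphisms to profinite groups are continuous. The formula $\log g=p^{-k}\log(g^{p^k})$, for large $k$, defines a continuous map $\log:G\to\g$. A virtual endomorphism $\varphi$ has a differential $\alpha:\g\to\g$, and $\log\varphi(g)=\alpha(\log g)$ and $\mr{Ad}(\varphi(g))\,\alpha=\alpha\,\mr{Ad}(g)$ for all $g\in D$. After multiplying a given lattice $L\subseteq\g$ by a large power of $p$, we may assume that $\exp L$ is an open uniform subgroup of $D$ and that $\varphi(\exp x)=\exp(\alpha x)$ for $x\in L$. We then call $L$ \emph{small}. In this case $\exp:L\to\exp L$ preserves normalized Haar measure, and $\exp(\mathfrak{i}\cap L)$ is a normal subgroup of $\exp L$ for every ideal $\mathfrak{i}$ of $\g$.

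Item (1) of the next lemma is known; the proof is that of \cite[Lemma 3]{BGK}.

\begin{lemma}\label{ltrans}
Let $G$ be an infinite $p$-adic analytic pro-$p$ group, and let $\varphi:D\to G$ be a simple virtual endomorphism of index $p$.
\begin{enumerate}
\item The associated action is level transitive. Hence $[G:D_k]=p^k$, and $D_\infty$ contains no non-trivial normal subgroup of $G$.
\item A subgroup of $D_\infty$ with open normalizer in $G$ lies in $\ker\varphi^k$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $G$ is transitive on level $k$. As $G$ is infinite, some $g\neq1$ fixes level $k$ pointwise. Let $j\ges k$ be the last level that $g$ fixes pointwise. Then $g$ moves a child of some vertex $vw$, where $v$ has length $j-k$ and $w$ has length $k$. The element $g_{|v}$ of $G$ fixes $w$ and moves one of its children. Since the finite quotients of $G$ are $p$-groups, it permutes these $p$ children cyclically. So $G$ is transitive on level $k+1$.

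(2) Let $Q\les D_\infty$ be normalized by an open normal subgroup $W$ of $G$. By compactness, $D_k\subseteq WD_\infty$ for some $k$. By (1), the $W$-orbit of $0^{k+j}$ then contains all the descendants of $0^k$ of level $k+j$. The group $Q$ fixes this orbit pointwise, for every $j$. Hence $\varphi^k(Q)=1$.
\end{proof}

\begin{lemma}\label{linj}
Let $G$ and $\varphi$ be as in Lemma \ref{ltrans}.
\begin{enumerate}
\item If every ideal of $\g$ is $\mr{Ad}(G)$-stable then $\ker\varphi$ is finite.
\item If $\ker\varphi$ is finite then $\varphi$ is injective and $G$ has no non-trivial finite normal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\ker\varphi$ has finitely many conjugates, and they all have the Lie algebra $\ker\alpha$. So their intersection is open in $\ker\varphi$. It is a $\varphi$-invariant normal subgroup of $G$, hence trivial.

(2) Since $G$ has a torsion-free open normal subgroup, it has a largest finite normal subgroup $Z$. A finite normal set of torsion elements generates a finite group (Dietzmann's lemma), so $Z$ contains every finite subgroup with open normalizer. Now $\alpha$ is bijective and $\varphi(D)$ is open. Thus $\ker\varphi\subseteq Z$ and $\varphi(Z\cap D)\subseteq Z$. If $Z\subseteq D$ then $Z=1$ by simplicity, and we are done.

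Otherwise $G=ZD$. For $z\in Z$, $d\in D$ and large $k$ we have $(zd)^{p^k}=d^{p^k}$, because these elements are congruent modulo $Z$ and lie in a torsion-free open subgroup. Hence $\log G=\log D$, and $\alpha(\log G)\subseteq\log G$. So $\alpha$ maps the lattice spanned by $\log G$ into itself, and a small multiple of this lattice gives an open $\varphi$-invariant subgroup. This contradicts $[G:D_k]=p^k$.
\end{proof}

Next we study the two families of the Introduction. An operator $\pi$ on $V$ is Eisenstein if and only if its eigenvalues have positive valuation and $v_p(\det\pi)=1$. In this case $E=\Q_p[\pi]$ is a totally ramified extension of $\Q_p$, $\cO_E=\Z_p[\pi]$, and $\dim_EV=1$. So the lattices $\Lambda$ with $\pi\Lambda\subseteq\Lambda$ form a single chain $(\pi^k\Lambda)_{k\in\Z}$, with successive indices $p$.

\begin{lemma}\label{lchain}
Let $\pi$ be an Eisenstein operator on $V$. A compact subgroup of $GL(V)$ normalized by $\pi$ preserves every lattice $\Lambda$ with $\pi\Lambda\subseteq\Lambda$.
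\end{lemma}

\begin{proof}
The subgroup preserves some lattice $\Lambda_0$, hence all the lattices $\pi^j\Lambda_0$. So it preserves the lattices $\sum_{j\ges k}\pi^j\Lambda_0$, $k\in\Z$, and these make up the whole chain.
\end{proof}

In the projective setting, $\cM$ preserves the pairing $\mr{Tr}_{R/\Q_p}\mr{tr}(XY)$ between $V$ and $V'$. Thus $\pi^{-1}$ is Eisenstein on $V'$ when $\pi$ is Eisenstein on $V$. By block Gaussian elimination, multiplication is a homeomorphism from $u(V)\times\cM\times l(V')$ onto the open set $\Omega\subseteq\Gamma$ of the elements whose matrix part has an invertible lower right block.

\begin{lemma}\label{lstar}
Let $\pi,H,\Lambda,\Lambda'$ be as in the definition of projective type, without assuming $(*)$. Then $u(\Lambda)Hl(\Lambda')$ is a subgroup of $\Gamma$ if and only if $(*)$ holds.
\end{lemma}

\begin{proof}
Recall that $\det(1+XY)=\det(1+YX)$. The product $l(Y)u(X)$ lies in $\Omega$ if and only if $1+XY$ is invertible, and then
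\begin{equation}\label{eswap}
l(Y)u(X)=u(BX)\,\mr{diag}(B,1+YX)\,l(YB),\qquad B=(1+XY)^{-1}.
\end{equation}
By uniqueness of the factorization in $\Omega$, condition $(*)$ is necessary.

Assume $(*)$. By Lemma \ref{lchain}, $H$ normalizes $u(\Lambda)$ and $l(\Lambda')$. In view of (\ref{eswap}), it is enough to show that $BX\in\Lambda$ and $YB\in\Lambda'$ for $X\in\Lambda$ and $Y\in\Lambda'$. The preimage $\widetilde H$ of $H$ in $SL_n(R)$ is compact and normalized by $\pi$. Therefore
$$H_1=\{\mr{diag}(C,1):\ \mr{diag}(C,C')\in\widetilde H\mbox{ for some }C'\}$$
is a compact subgroup of $\cM$ normalized by $\pi$, and it preserves $\Lambda$ and $\Lambda'$ by Lemma \ref{lchain}. Since $\mr{diag}(B,1+YX)$ has determinant 1, the group $H_1$ contains $\mr{diag}(B,1)$. This element maps $X$ to $BX$, and its inverse maps $Y$ to $YB$.
\end{proof}

To treat the two types together, we regard a group of affine type as a subgroup of $E\rtimes GL_{\Q_p}(E)$, we put $\Lambda=\cO_E$, and we write $u(X)$ for the translation by $X$.

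\begin{proposition}\label{pstandard}
Let $G$ be of affine or projective type. Then $G$ is a $p$-adic analytic pro-$p$ group, and $\varphi(g)=\pi^{-1}g\pi$ defines a simple virtual endomorphism of index $p$, with domain $D=G\cap\pi G\pi^{-1}$.
\end{proposition}

\begin{proof}
Put $P=H$ in the affine case and $P=Hl(\Lambda')$ in the projective case. Uniqueness of the factorization gives $D_k=u(\pi^k\Lambda)P$. Hence $[G:D_k]=p^k$ and $D_\infty=P$. The group $G$ is compact and $p$-adic analytic. If $W$ is an open normal subgroup then $WP$ contains some $D_k$, and $WP/W$ is a $p$-group. So $G$ is pro-$p$.

It remains to show that a closed normal subgroup $Q$ of $G$ contained in $P$ is trivial. In the affine case $Q$ centralizes $u(\Lambda)$, so $Q=1$. In the projective case the Lie algebra of $Q$ is an ideal of $sl_n(R)$ made of block lower triangular matrices, so it is zero. Then $Q$ is finite, and it centralizes an open subgroup of $\Gamma$. Since $\Gamma$ acts faithfully on $sl_n(R)$, we get $Q=1$.
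\end{proof}

We call this $\varphi$ the \textbf{standard virtual endomorphism}. The \textbf{standard actions} are those given by (\ref{eaction}) with $f_i=u(X)^i$, where $X\in\Lambda\setminus\pi\Lambda$.

\begin{example}\label{eiwahori}
Let $K/\Q_p$ be totally ramified with uniformizer $\varpi$, let $n\ges2$ and $m\ges1$, and take $a=n-1$, $b=1$. Let $I_n\les GL_n(\cO_K)$ be the group of matrices that are upper unitriangular modulo $\varpi$. Then
$$I_n=u(\cO_K^a)\ \mr{diag}(I_a,I_1)\ l(\varpi\cO_K^a).$$
The element $\Pi\in GL_a(K)$ given by $\Pi(y_1,\dots,y_a)=(y_2,\dots,y_a,\varpi y_1)$ normalizes $I_a$. Let $\pi\in\cM$ be the product of $\mr{diag}(\Pi,1)$, placed in the first factor of $PGL_n(K)^m$, with a cyclic permutation of the $m$ factors. On $V$, the operator $\pi^{am}$ is multiplication by $\varpi$, and $v_p(\det_{\Q_p}\pi)=v_p(N_{K/\Q_p}\varpi)=1$. So $\pi$ is Eisenstein. The conditions on the lattices hold because $\Pi$ has integral entries, and $(*)$ holds by Lemma \ref{lstar}. Thus the image of $(I_n)^m$ in $PGL_n(K)^m$ is of projective type. The same $\pi$ works for the image of $(I_n\cap SL_n(K))^m$.
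\end{example}

We turn to the converse. For an automorphism $\alpha$ of a finite-dimensional $\Q_p$-Lie algebra $\g$ and $\lambda\in\Q$, let $\g^\lambda$ be the largest $\alpha$-stable subspace on which all the eigenvalues of $\alpha$ have valuation $\lambda$. Then $\g=\bigoplus_\lambda\g^\lambda$ and $[\g^\lambda,\g^{\lambda'}]\subseteq\g^{\lambda+\lambda'}$. We define the subalgebras
\begin{equation}\label{eslopes}
V=\bigoplus_{\lambda<0}\g^\lambda,\qquad \q=\bigoplus_{\lambda\ges0}\g^\lambda,
\end{equation}
and we put $\pi=\alpha^{-1}$.

\begin{proposition}\label{pfactor}
Let $G$ be an infinite $p$-adic analytic pro-$p$ group, and let $\varphi:D\to G$ be an injective simple virtual endomorphism of index $p$, with differential $\alpha$. Put $P=D_\infty$.
\begin{enumerate}
\item $V\neq0$ and $\pi$ is Eisenstein on $V$.
\item $\q$ is the Lie algebra of $P$, and it contains no non-zero ideal of $\g$.
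\item There is a closed subgroup $N$ with $G=NP$ and $N\cap P=1$, such that $\log$ is an isomorphism from $N$ onto a lattice $\Lambda\subseteq V$ with $\pi\Lambda\subseteq\Lambda$. Moreover, $\mr{Ad}(g)=\exp(\mr{ad}\log g)$ for $g\in N$.
\item If $\q=\g^0$ then $N$ is normal in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose lattices $L_V\subseteq V$ and $L_\q\subseteq\q$ with $\pi L_V\subseteq L_V$ and $\alpha L_\q\subseteq L_\q$, such that $L=L_V\oplus L_\q$ is small. Put $U=\exp L$, and choose $c\ges0$ with $\log G\subseteq p^{-c}L$. For all $k\ges0$ we have
\begin{equation}\label{esandwich}
\pi^kL_V\oplus L_\q\ \subseteq\ \log(U\cap D_k)\ \subseteq\ p^{-c}\pi^kL_V\oplus L_\q.
\end{equation}
Indeed, if $x$ lies in the left-hand side then $\alpha^jx\in L$ for $0\les j\les k$; and if $g\in D_k$ then $\alpha^k\log g\in\log G$.

(1) Let $e=v_p(\det\pi|_V)$. Taking measures in (\ref{esandwich}) gives
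$$p^{ek-c\dim V}\les[U:U\cap D_k]\les p^{ek}.$$
By Lemma \ref{ltrans}, this index also lies between $p^k/[G:U]$ and $p^k$. Letting $k\to\infty$ we get $e=1$, which proves (1). In particular $V=\g^{-1/r}$, where $r=\dim V$, and $[V,V]\subseteq\g^{-2/r}=0$.

(2) By (\ref{esandwich}), $U\cap P=\exp L_\q$. If $\mathfrak{i}\subseteq\q$ is an ideal of $\g$ then $\exp(\mathfrak{i}\cap L)$ is a subgroup of $P$ normalized by $U$. It is trivial by Lemma \ref{ltrans}(2), because $\varphi$ is injective.

(3) Let $\psi:\varphi(D)\to D$ be the inverse of $\varphi$. Let $N$ be the set of $g\in G$ such that $\psi^k(g)$ is defined for all $k$ and tends to $1$. This is a subgroup, and it contains the abelian group $\exp L_V$. If $g\in N$ then $\pi^k\log g\to0$, so $\log g\in V$ and
$$\psi^k(g)=\exp(\pi^k\log g)\in\exp L_V\qquad\mbox{for large }k.$$
It follows that $\log:N\to V$ is an injective homomorphism, and that $\mr{Ad}(g)=\alpha^k\mr{Ad}(\psi^k(g))\alpha^{-k}=\exp(\mr{ad}\log g)$. The image $\Lambda$ of $N$ lies between $L_V$ and $p^{-c}L_V$, so $\Lambda$ is a lattice and $N$ is compact. From the definition of $N$ we have $N\cap D_k=\psi^k(N)$. Hence $\pi\Lambda\subseteq\Lambda$, $N\cap P=1$, and
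$$[N:N\cap D_k]=[\Lambda:\pi^k\Lambda]=p^k=[G:D_k].$$
So $G=ND_k$ for all $k$, and $G=NP$ by compactness.

(4) In this case $\alpha L_\q=L_\q$. The injective endomorphism $\varphi|_P$ of $P$ maps the finite-index subgroup $U\cap P$ onto itself, so $\varphi(P)=P$. Thus, for $h\in P$ and $g\in N$, the element $\psi^k(hgh^{-1})$ is defined and is conjugate to $\psi^k(g)$. It therefore tends to $1$, and $P$ normalizes $N$.
\end{proof}

\section{Lie algebras and self-similar Lie lattices}

\subsection{Classification of the Lie algebras in index $p$}

We determine the pairs $(\g,\alpha)$ allowed by Proposition \ref{pfactor}. A bar denotes extension of scalars to an algebraic closure. The following lemma provides the arithmetic obstruction.

\begin{lemma}\label{ldiv}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded semisimple $\Q_p$-Lie algebra. Let $\delta$ be the sum of the roots occurring in $\bar\g_1$, with respect to a Cartan subalgebra contained in $\bar\g_0$. Let $c\ges1$ be an integer such that $\delta/c$ lies in the root lattice. Then $c$ divides $v_p(\det\alpha|_{\g_1})$ for every graded automorphism $\alpha$ of $\g$.
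\end{lemma}

\begin{proof}
Let $\mathbf G$ be the adjoint algebraic group of $\g$, and let $\mu$ be the cocharacter for which $\mu(t)$ acts on $\g_i$ as $t^i$. Its centralizer $\mathbf M$ is connected and reductive. By Steinberg's theorem, $\mathbf G$ is quasi-split over the maximal unramified extension of $\Q_p$ \cite[II.3.3 and III.2.2--2.3]{Ser}, hence over a finite unramified extension $F$. Choose a maximal $F$-split torus containing the image of $\mu$, and a system of positive relative roots that are non-negative on $\mu$. This gives a maximal torus $\mathbf T$ and a Borel subgroup containing it, both defined over $F$, for which $\mu$ is a dominant cocharacter of $\mathbf T$. Complete them to a pinning stable under $\mr{Gal}(\bar F/F)$.

The group $\mathbf G(\bar F)$ acts simply transitively on pinnings. Hence $\alpha=g\theta$, where $\theta$ preserves the pinning and $g\in\mathbf G(\bar F)$ is unique. By uniqueness, $g\in\mathbf G(F)$. The automorphism $\theta$ has finite order. Since $\alpha$ commutes with $\mu$, the cocharacter $\theta\mu\theta^{-1}=g^{-1}\mu g$ of $\mathbf T$ is dominant and conjugate to $\mu$, so it equals $\mu$. Thus $g\in\mathbf M(F)$, and $v_p(\det\alpha|_{\g_1})=v_p(\det g|_{\g_1\otimes F})$.

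The determinant on $\g_1$ is a character of $\mathbf M$ that restricts to $\delta$ on $\mathbf T$. As $\mathbf G$ is adjoint, $\delta/c$ is a character of $\mathbf T$. It is orthogonal to the coroots of $\mathbf M$, so it extends to a character $\chi$ of $\mathbf M$ with $\chi^c=\det$. The character group of $\mathbf M$ is torsion-free, so $\chi$ is Galois invariant. Hence $\det g|_{\g_1\otimes F}=\chi(g)^c$ with $\chi(g)\in F^*$. Since $F$ is unramified, $v_p(\chi(g))$ is an integer.
\end{proof}

\begin{theorem}\label{tlie}
Let $\alpha$ be an automorphism of a finite-dimensional $\Q_p$-Lie algebra $\g$, and define $V$ and $\q$ by (\ref{eslopes}). Suppose that $V\neq0$, that $\pi=\alpha^{-1}$ is Eisenstein on $V$, and that $\q$ contains no non-zero ideal of $\g$. Then one of the following holds.
\begin{enumerate}
\item $\q=\g^0$.
\item For some $K,m,a,b$ as in the definition of projective type, $\g$ can be identified with $sl_n(R)$ so that $V$ is the upper right $a\times b$ block, $\q$ is the algebra of block lower triangular matrices, and $\pi\in\cM$. Moreover, the stabilizer of $\q$ in $\mr{Aut}(\g)$ is $\cM\,l(V')$.
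\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the semisimple case.} Let $r=\dim V$. As before, $V=\g^{-1/r}$ is abelian. Let $\mathfrak c$ be the centralizer of $V$ in $\q$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $\mathfrak c$ is $\mathcal U(\q)\mathcal U(V)\mathfrak c=\mathcal U(\q)\mathfrak c\subseteq\q$. So $\mathfrak c=0$, and $V$ is its own centralizer in $\g$.

Every non-zero $\alpha$-stable ideal $\mathfrak a$ contains $V$. Indeed, if $\lambda$ is least with $\mathfrak a\cap\g^\lambda\neq0$ then $\mathfrak a\cap\g^\lambda$ commutes with $V$. So it lies in $V$, on which $\alpha$ acts irreducibly.

If $\g$ is not semisimple, it has a non-zero $\alpha$-stable abelian ideal. This ideal contains $V$ and centralizes it, so it equals $V$. For $\lambda>0$ we get $[\g^\lambda,V]\subseteq V\cap\g^{\lambda-1/r}=0$. Hence $\g^\lambda=0$, and (1) holds.

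Assume from now on that $\g$ is semisimple. The Killing form puts $\g^\lambda$ and $\g^{-\lambda}$ in duality, so $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_i=\g^{i/r}$, and $v_p(\det\alpha|_{\g_1})=1$. The grading is the eigenspace decomposition of $\mr{ad}\,z$ for some $z\in\g_0$, so all ideals are graded. Since any two non-zero $\alpha$-stable ideals contain $V$, the automorphism $\alpha$ permutes the simple ideals of $\g$ transitively.

\medskip
\emph{Step 2: the root system.} Together, $\alpha$ and $\mr{Gal}(\overline\Q_p/\Q_p)$ permute the simple ideals of $\bar\g$ transitively, and they preserve the grading. A non-trivial grading in degrees $-1,0,1$ of such an ideal is given by a simple root whose coefficient in the highest root is 1. So all these ideals have the same marked Dynkin diagram. Up to diagram automorphisms the possibilities are as follows, with the numbering and coordinates of \cite{Bou}. In each line $\delta/c$ lies in the root lattice.
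$$
\begin{array}{l|c|c|l}
\mbox{Type}&\mbox{Node}&\delta&c\\\hline
A_{a+b-1}&a&b\sum_{i\les a}\vep_i-a\sum_{i>a}\vep_i&\gcd(a,b)\\
B_\ell,\ \ell\ges2&1&(2\ell-1)\vep_1&2\ell-1\\
C_\ell,\ \ell\ges3&\ell&(\ell+1)\sum_i\vep_i&\ell+1\ (\ell\mbox{ even}),\quad(\ell+1)/2\ (\ell\mbox{ odd})\\
D_\ell,\ \ell\ges4&1&(2\ell-2)\vep_1&\ell-1\\
D_\ell,\ \ell\ges4&\ell&(\ell-1)\sum_i\vep_i&\ell-1\ (\ell\mbox{ even}),\quad(\ell-1)/2\ (\ell\mbox{ odd})\\
E_6&1&12\,\omega_1&4\\
E_7&7&18\,\omega_7&9
\end{array}
$$
For the last two lines, note that $\delta$ is a multiple of the fundamental weight $\omega$ of the marked node. The marked root has coefficient $16$ (respectively, $27$) in $\delta$ and $4/3$ (respectively, $3/2$) in $\omega$, and $3\omega$ (respectively, $2\omega$) lies in the root lattice.

Lemma \ref{ldiv} forces $c=1$. So the type is $A_{n-1}$ with $n=a+b$ and $\gcd(a,b)=1$.

\medskip
\emph{Step 3: the rational form.} Let $z_0$ be the diagonal matrix with $a$ entries $-b/n$ followed by $b$ entries $a/n$. Over a field of characteristic zero, every automorphism of $sl_n$ has the form $x\mapsto gxg^{-1}$ or, when $n\ges3$, $x\mapsto-gx^Tg^{-1}$ \cite[Chapters IX and X]{Jac}. If $n\ges3$ then $a\neq b$, and $z_0$ is not conjugate to $-z_0$. Therefore the automorphisms that fix $z_0$ are the conjugations by block diagonal matrices.

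Let $\mathfrak s$ be a simple ideal of $\g$, with centroid $K$. By Step 2, after possibly exchanging $a$ and $b$, we can identify $\mathfrak s\otimes_K\bar K$ with $sl_n(\bar K)$ so that the component of $z$ in $\mathfrak s$ becomes $z_0$. The Galois cocycle that defines $\mathfrak s$ fixes $z_0$, so it takes values in $PGL_n(\bar K)$. Hence $\mathfrak s$ consists of the elements of trace zero in a central simple $K$-algebra of degree $n$. This algebra contains the idempotent $z_0+b/n$, of rank $b$. Its Schur index divides $b$ and $n$, so it is $M_n(K)$, and we may take $z_0$ to be diagonal over $K$. By the transitivity of $\alpha$, we obtain $\g\simeq sl_n(R)$ with $R=K^m$, graded as in (2).

An automorphism of $\g$ induces an automorphism of the centroid $R$, so it is the product of an element of $\mr{Aut}_{\Q_p}(R)$ and an $R$-linear automorphism. By the first paragraph of this step, the group of graded automorphisms of $\g$ is therefore $\cM$. In particular, $\pi|_V$ is the product of a map of finite order and a $K$-linear map. The $\Q_p$-determinant of the latter is a norm from $K$. Since $v_p(\det\pi|_V)=1$, the extension $K/\Q_p$ is totally ramified.

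Finally, an automorphism $\beta$ that stabilizes $\q$ preserves the filtration $\g\supset\q\supset\q^\perp=\g_1$. Let $h\in\cM$ be the induced automorphism of the associated graded algebra. Then $h^{-1}\beta$ is unipotent, and its logarithm is a derivation that raises the filtration. So this logarithm is $\mr{ad}\,Y$ with $Y\in\g_1=V'$, and $\beta=h\,l(Y)$.
\end{proof}

\subsection{All the indices in dimension 3}

In this section $p$ is odd and $L$ is a 3-dimensional unsolvable $\Z_p$-Lie lattice. We fix a basis $(x_0,x_1,x_2)$ as before Theorem \ref{tD}, and we put $A=\mr{diag}(a_0,a_1,a_2)$ and $\nu=\nu(L)$. The algebra $\g=L\otimes\Q_p$ is simple. A change of basis with matrix $U$ replaces $A$ by $\det(U)U^{-1}A(U^{-1})^T$ \cite[Lemma 2.3]{NS19}. Taking determinants, we see that the automorphisms of $\g$ are the matrices $U$ such that
\begin{equation}\label{eorth}
\det U=1\qquad\mbox{and}\qquad UAU^T=A.
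\end{equation}
For such a matrix we put
$$w_{ij}=v_p(U_{ij})+\frac{s_j-s_i}{2},\qquad [L:L\cap U^{-1}L]=p^{\ell(U)}.$$

\begin{lemma}\label{lindex}
We have $\ell(U)=\max_{i,j}\big(\frac12|s_i-s_j|-w_{ij}\big)$.
\end{lemma}

\begin{proof}
Let $e_0\les e_1\les e_2$ be the valuations of the elementary divisors of $U$. Their sum is zero, so $\ell(U)=\sum_i\max(0,-e_i)=\max(-e_0,e_2)$. Here $e_0$ and $-e_2$ are the least valuations of an entry of $U$ and of $U^{-1}$, respectively. Since $U^{-1}=AU^TA^{-1}$, we have
$$v_p(U_{ij})=w_{ij}-\frac{s_j-s_i}2,\qquad v_p\big((U^{-1})_{ji}\big)=w_{ij}+\frac{s_j-s_i}2.$$
The formula follows.
\end{proof}

\begin{lemma}\label{lhensel}
Let $0\neq(c_0,c_1,c_2)\in\Q_p^3$, and let $J$ be the set of indices at which $v_p(a_jc_j^2)$ is least. Suppose that $v_p(\sum_ja_jc_j^2)$ is greater than this least value. Then the form $\sum_{j\in J}a_jX_j^2$ is isotropic, the $s_j$ with $j\in J$ have the same parity, and $s_{\max J}-s_{\min J}\ges2\nu$.
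\end{lemma}

\begin{proof}
Fix $i\in J$. The quotient of $-\sum_{j\in J\setminus\{i\}}a_jc_j^2$ by $a_ic_i^2$ is congruent to 1 modulo $p$, so it is a square. This gives the first claim and shows that $|J|\ges2$. The second claim is clear. The third follows from the first and the definition of $\nu$.
\end{proof}

\begin{proposition}\label{plower}
If $\varphi:M\to L$ is a simple virtual endomorphism of index $p^k$ then $k>\nu$.
\end{proposition}

\begin{proof}
The zero map is not simple, so $\varphi$ is the restriction of an automorphism $U$ of $\g$. We have $M\subseteq L\cap U^{-1}L$, hence $k\ges\ell(U)$. Consider the lattice
$$I=\Big\{\sum_ic_ix_i:\ v_p(c_i)\ges k+s_i/2\mbox{ for all }i\Big\}\subseteq p^kL\subseteq M.$$
It is an ideal of $L$, because $[L,I]\subseteq p^k[L,L]\subseteq I$. If all the $w_{ij}$ were non-negative then $UI\subseteq I$, against the simplicity of $\varphi$. So $w=\min_{i,j}w_{ij}$ is negative.

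The diagonal entries of $UAU^T=A$ and of $U^TA^{-1}U=A^{-1}$ give
$$\sum_ja_jU_{ij}^2=a_i,\qquad\sum_ia_i(U_{ij}/a_i)^2=a_j^{-1}.$$
In both equations, the valuation of the term containing $U_{ij}$ equals the valuation of the right-hand side plus $2w_{ij}$. Let $S=\{(i,j):w_{ij}=w\}$. As $w<0$, Lemma \ref{lhensel} applies to every row and every column that meets $S$, with $J$ the set of positions at which it meets $S$.

Let $i_0$ be the least index that occurs as a coordinate of an element of $S$. Then row $i_0$ or column $i_0$ meets $S$, in a set of positions $J$ with $\min J\ges i_0$. So $s_{\max J}-s_{i_0}\ges s_{\max J}-s_{\min J}\ges2\nu$. In particular $\nu$ is finite, and Lemma \ref{lindex} gives $\ell(U)\ges\nu-w>\nu$.
\end{proof}

The matching construction is an instance of Kneser's method of neighbouring lattices.

\begin{proposition}\label{pupper}
If $\nu<\infty$ then $\nu$ is an integer, and $\g$ has an automorphism $U$ with eigenvalue $p^{-1}$ and $\ell(U)\les\nu+1$.
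\end{proposition}

\begin{proof}
Apply Lemma \ref{lhensel} to an isotropic vector of a form that attains the minimum in the definition of $\nu$. The resulting set $J$ satisfies $s_{\max J}-s_{\min J}=2\nu$, so $\nu$ is an integer.

Consider the quadratic form $Q(c)=cAc^T$ on row vectors, and let $(y_0,y_1,y_2)$ be the standard basis. Let $W$ be the $\Z_p$-span of the vectors $y_j'=p^{-\lfloor s_j/2\rfloor}y_j$, $j\in J$. One of the forms $Q$ and $p^{-1}Q$ is unimodular on $W$, and it is isotropic. As $p$ is odd, $W$ has an orthogonal summand spanned by a hyperbolic pair $e,f$. Let $c\mapsto cU$ be the isometry that maps $e$ to $p^{-1}e$ and $f$ to $pf$, and fixes the vectors orthogonal to both. Then $U$ satisfies (\ref{eorth}), and it agrees with the identity matrix outside $J\times J$. For $i,j\in J$, the coefficient of $y_j'$ in $y_i'U$ has valuation $w_{ij}$. Since $WU\subseteq p^{-1}W$, we get $w_{ij}\ges-1$. By Lemma \ref{lindex}, $\ell(U)\les\nu+1$.
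\end{proof}

\begin{theorem}\label{tlattice}
Let $p\ges3$. A 3-dimensional unsolvable $\Z_p$-Lie lattice $L$ is self-similar of index $p^k$ if and only if $k\ges\nu(L)+1$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{plower} and the integrality of $\nu$. For sufficiency, we first show that every 3-dimensional Lie lattice has a subalgebra of index $p$. In coordinates, the bracket has the form $[y,y']=B(y\times y')$ for some integral matrix $B$. A ternary quadratic form over $\mathbb F_p$ has a non-trivial zero, so there is a column vector $c\not\equiv0$ with $c^TBc\equiv0$ modulo $p$. If $c^Ty\equiv c^Ty'\equiv0$ then $y\times y'$ is a multiple of $c$ modulo $p$, whence $c^T[y,y']\equiv0$. So the condition $c^Ty\equiv0$ defines the required subalgebra.

Now let $k\ges\nu+1$, and take $U$ as in Proposition \ref{pupper}. By the previous paragraph, the subalgebra $L\cap U^{-1}L$ contains a subalgebra $M$ of index $p^k$ in $L$. A non-zero ideal of $L$ is a lattice in $\g$, and no lattice is mapped into itself by an operator with eigenvalue $p^{-1}$. Hence $U|_M$ is simple.
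\end{proof}

\begin{remark}\label{rtable}
We list the value of $\nu=\log_p\sigma(L)-1$ for the nine lines of \cite[Table 1]{NS19}, in the parameters used there; $\delta_p$ denotes $(p-1)/2$, and congruences are modulo 2.
$$
\begin{array}{c|c|c|c|c}
\mbox{Line}&1,\,2,\,4&3,\,7&5,\,9&8\\\hline
\nu&0&(s_1-s_0)/2&(s_2-s_0)/2&(s_2-s_1)/2
\end{array}
$$
In line 6, $\nu$ is the least of the following numbers: $(s_2-s_0)/2$; $(s_1-s_0)/2$, if $\vep_1\equiv\delta_p$; and $(s_2-s_1)/2$, if $\vep_1+\vep_2\equiv\delta_p$. So the upper bounds of \cite{NS19} are always attained in lines 5, 7, 8 and 9, and never in lines 3 and 6. In lines 3 and 5 the lower bound of \cite{NS22b} is trivial, whereas $\nu$ is unbounded.
\end{remark}

\section{Proofs of the main theorems}

The following result is the core of Theorem \ref{tA}.

\begin{theorem}\label{tstructure}
Let $G$ be an infinite $p$-adic analytic pro-$p$ group, and let $\varphi:D\to G$ be an injective simple virtual endomorphism of index $p$. Then there is an isomorphism from $G$ to a group of affine or projective type that carries $\varphi$ to the standard virtual endomorphism.
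\end{theorem}

\begin{proof}
We use the notation of Proposition \ref{pfactor}, which shows that Theorem \ref{tlie} applies. It suffices to identify $G$ with a group of one of the two types so that $\varphi(g)=\pi^{-1}g\pi$ for $g\in D$. Indeed, $D$ is then contained in the standard domain, and both have index $p$.

\emph{Case 1: $\q=\g^0$.} Here $G=N\rtimes P$. The centralizer of $N$ in $P$ is normal in $G$, so it is trivial by Lemma \ref{ltrans}. Thus $\mr{Ad}$ identifies $P$ with a closed pro-$p$ subgroup $H$ of $GL(\Lambda)$. Moreover $\Lambda\simeq\cO_E$, where $E=\Q_p[\pi|_V]$. The map $\varphi$ is multiplication by $\pi^{-1}$ on $N\cap D$, and it is $h\mapsto\pi^{-1}h\pi$ on $H$. We saw in the proof of Proposition \ref{pfactor}(4) that $\varphi(P)=P$, so $\pi$ normalizes $H$. Hence $G\simeq\cO_E\rtimes H$ is of affine type.

\emph{Case 2: $\g=sl_n(R)$.} The kernel of $\mr{Ad}$ is finite, hence trivial by Lemma \ref{linj}(2). We identify $G$ with its image, an open subgroup of $\mr{Aut}(\g)$. Then $\varphi(g)=\pi^{-1}g\pi$ and $N=u(\Lambda)$. Since $P$ stabilizes its Lie algebra $\q$, we have $P\subseteq\cM\,l(V')$.

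Let $r=\dim V$. The block matrix $\zeta=\mr{diag}(1,p)$ is central in $\cM$ and acts on $\g_i$ as $p^i$. So the eigenvalues of $\eta=\pi^r\zeta$ on $\g$ are units. Thus $\eta$ lies in a compact subgroup of $GL(\g)$, and $\eta^{j!}\to1$ as $j\to\infty$. For $g=h\,l(Y)\in P$, with $h\in\cM$ and $Y\in V'$, we obtain
$$\varphi^{r\cdot j!}(g)=\eta^{-j!}\,h\,\eta^{j!}\ l(\pi^{-r\cdot j!}Y)\ \longrightarrow\ h.$$
Hence $h$ lies in the closed subgroup $\varphi(P)$ of $P$. It follows that $P=H\,l(\Lambda')$, where $H=P\cap\cM$ and $\Lambda'=\{Y:l(Y)\in P\}$, and also that $H=\varphi(P)\cap\cM=\pi^{-1}H\pi$. From $\varphi(P)\subseteq P$ we get $\pi^{-1}\Lambda'\subseteq\Lambda'$. Since $G=u(\Lambda)Hl(\Lambda')$ is compact and open, $H$ is an open pro-$p$ subgroup of $\cM$ and $\Lambda'$ is a lattice. Condition $(*)$ holds by Lemma \ref{lstar}, so $G$ is of projective type.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{tA}.}
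(1) Sufficiency is Proposition \ref{pstandard}. Necessity follows from Lemma \ref{linj} and Theorem \ref{tstructure}. As for the listed cases, if $G$ is saturable then its multiplication is given by the Hausdorff series on its Lie lattice \cite[IV (3.2.6)]{Laz}. So $\mr{Ad}(g)=\exp(\mr{ad}\log g)$ for all $g\in G$, and this operator preserves every ideal. Torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$ are saturable by \cite[Theorem A]{GSK}.

(2) Suppose that the chain exists. The restrictions of the elements of $G_{i+1}$ at the first level lie in $G_i\les G_{i+1}$. So each group in the chain is self-similar, and it is transitive on the first level because it contains $G_0$.

Conversely, let $\varphi:D\to G$ be a simple virtual endomorphism of index $p$. The closed subgroups $G^{(j)}=\varphi^j(D_j)$ satisfy
$$G^{(j+1)}=\varphi(G^{(j)}\cap D)\subseteq G^{(j)}.$$
By Lemma \ref{ltrans}, $D_j$ is transitive on the descendants of $0^j$ of each level, so $G^{(j)}$ is level transitive. Therefore $G^{(j)}$ is infinite, and no non-trivial normal subgroup of $G^{(j)}$ lies in $D_\infty$. It follows that $\varphi$ restricts to a simple virtual endomorphism of $G^{(j)}$ of index $p$.

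Ascending chains of closed subgroups of $G$ are stationary. Indeed, the closure of the union is a finitely generated pro-$p$ group, and some member of the chain maps onto its Frattini quotient. So $\ker\varphi^k=\ker\varphi^{k+1}$ for some $k$, which means that $\varphi$ is injective on $G^{(k)}\cap D$. By Theorem \ref{tstructure}, we can identify $G^{(k)}$ with a group of affine or projective type on which $\varphi$ is the standard virtual endomorphism.

Take $X\in\Lambda\setminus\pi\Lambda$. The subgroup $D$ is normal of index $p$ in $G$, and the elements $f_i=u(X)^i$ of $G^{(k)}$ represent its cosets. Embed $G$ in $\mr{Aut}(T_p)$ through (\ref{eaction}), with these representatives. Then $G$ acts on the first level through $C_p$, and the action of $G^{(k)}$ is standard. For $j<k$ and $g\in G^{(j)}$, formula (\ref{eaction}) gives $g_{|i}\in G^{(j+1)}$. So the groups $G_i=G^{(k-i)}$ form the required chain. \ep

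\vspace{4mm}
\noindent\textbf{Proof of Corollary \ref{cB}.}
Suppose that $G$ is self-similar of index $p$ and that $\g\neq0$ is semisimple. With the notation of the last proof, the Lie algebra of $G^{(k)}$ is $\g/\ker\alpha^k$. It is semisimple, so $G^{(k)}$ is of projective type and $\g/\ker\alpha^k$ is a power of $sl_n(K)$, with $K$ totally ramified. By Lemma \ref{ltrans}(1), the finitely many conjugates of $\ker\varphi^k$ intersect trivially, and so do the $\mr{Ad}(G)$-conjugates of $\ker\alpha^k$. Hence every simple ideal of $\g$ is isomorphic to $sl_n(K)$.

The converse is Example \ref{eiwahori}. For $p\ges3$, the Sylow subgroup $I_n\cap SL_n(\Z_p)$ embeds in $PGL_n(\Q_p)$, because $1+p\Z_p$ is torsion-free. So the same example gives the last claim. \ep

\vspace{4mm}
\noindent\textbf{Proof of Corollary \ref{cC}.}
A virtually solvable pro-$p$ group is solvable, so the Lie algebra of the group is unsolvable. Having dimension 3, it is simple, and Theorem \ref{tA}(1) applies. The affine type is excluded, and the projective type has dimension 3 only for $n=2$ and $R=\Q_p$. Then $\cM=\{\mr{diag}(h,1)\}\simeq\Q_p^*$, we may take $\pi=\mr{diag}(p,1)$, and $H$ is an open subgroup of $1+p\Z_p$. After conjugation by an element of $\cM$, we have $\Lambda=\Z_p$ and $\Lambda'=p^t\Z_p$ with $t\in\Z$. Condition $(*)$ says that $t\ges1$ and that $H$ contains the squares of the elements of $1+p^t\Z_p$. The matrix in the statement is $u(x)\,\mr{diag}(h,1)\,l(y)$. \ep

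\vspace{4mm}
\noindent\textbf{Proof of Theorem \ref{tD}.}
The group $G$ is saturable, by assumption or by \cite[Theorem A]{GSK}, and $L_G$ is unsolvable as in the previous proof. By \cite[Proposition A]{NS19}, a saturable group of dimension at most $p$ is self-similar of index $p^k$ exactly when its Lie lattice is. The result follows from Theorem \ref{tlattice}. \ep

\end{document}
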